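# The addition formula for dimension in definably complete structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujita, and then Fujita, Kawakami and Komine, proved the addition formula for dimension and a decomposition theorem for definably complete locally o-minimal structures. We determine exactly which definably complete structures satisfy the addition formula, assuming neither local o-minimality nor any algebraic structure. There are three independent obstructions, all in one variable. We deduce the addition formula and a stronger decomposition theorem whenever, for some fixed $N$, every definable subset of the line with empty interior is a union of $N$ discrete sets. Local o-minimality is the case $N=1$. The bound $N$ cannot be allowed to depend on the defining formula: we construct a d-minimal structure that has no dimension function at all.

## 1. Introduction

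Throughout, $\mathcal M=(M,<,\dots)$ is a *definably complete* expansion of a dense linear order without endpoints. This means that every definable subset of $M$ has a supremum and an infimum in $M_\infty=M\cup\{\pm\infty\}$. "Definable" allows parameters. An *interval* is a set $(a,b)$ with $a<b$ in $M$. A *box* is a product of intervals, and $M^0$ is a one-point box.

For a nonempty definable $X\subseteq M^n$, $\dim X$ is the largest $d$ such that some coordinate projection of $X$ to $M^d$ has nonempty interior. The structure satisfies the *addition formula* if
$$\dim X=\dim Y+k$$
whenever $X\to Y$ is a definable surjection all of whose fibers have dimension $k$.

### Previous results

Fujita [1, Theorems 3.8, 3.14 and 4.5] proved the basic dimension formulas, the addition formula, and a decomposition into quasi-special submanifolds. He assumed that $\mathcal M$ is locally o-minimal and that coordinate projections of definable discrete sets are discrete. Fujita, Kawakami and Komine [2, Theorem 2.5] showed that the second assumption follows from the first. For locally o-minimal expansions of ordered groups, Fujita [3, Theorem 4.19] improved "quasi-special" to "special".

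Beyond local o-minimality, dimension theory has been developed for:

- d-minimal expansions of ordered fields, by Fornasiero [6, 7];
- tame expansions of $(\mathbb R,<,+)$, by Fornasiero, Hieronymi and Walsberg [8] and by Walsberg [9];
- constructible expansions of ordered groups, by Andújar Guerrero [10].

See [5] for a recent list of known cases, and [4] for results without definable completeness. These works give sufficient conditions. We give a necessary and sufficient condition valid for all definably complete structures.

### New results

A *nested shift* on an interval $J$ is a bijection $s:J\to J$ such that, for every $x\in J$, we have $x<s(x)$ and $s$ maps $(x,s(x))$ onto itself. Consider three kinds of objects:

- **(O1)** a subset of an interval that is dense and codense in it;
- **(O2)** a surjection from a nowhere dense subset of $M$ onto an interval;
- **(O3)** a nested shift on an interval.

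**Theorem A.** *The following are equivalent.*

1. *$\mathcal M$ satisfies the addition formula.*
2. *$\mathcal M$ defines none of* (O1), (O2), (O3).
3. *Every definable function from an interval to $M$ is continuous on a subinterval, and $\mathcal M$ defines no* (O2).

*If these conditions hold, then definable sets and maps satisfy*
$$\dim(X\cup Y)=\max(\dim X,\dim Y),\qquad \dim f(X)\le\dim X,\qquad \dim\overline X=\dim X,$$
*and every definable map on an open subset of $M^n$ is continuous on a dense open subset of its domain.*

Write $X'$ for $X$ minus its isolated points, and put $X^{(0)}=X$ and $X^{(k+1)}=(X^{(k)})'$. A standard induction shows that $X^{(N)}=\emptyset$ if and only if $X$ is a union of $N$ discrete sets.

We say that $\mathcal M$ has *height at most $N$* if $X^{(N)}=\emptyset$ for every definable $X\subseteq M$ with empty interior. Height at most $1$ is equivalent to local o-minimality; see [1, Lemma 2.3]. If $N$ may depend on the formula defining $X$, but not on its parameters, we obtain the usual notion of *d-minimality*. Finite height implies d-minimality, which implies:

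**(I)** Every nonempty definable subset of $M$ has nonempty interior or an isolated point.

**Theorem B.**

1. *Under* (I), *the addition formula holds if and only if $\mathcal M$ defines no nested shift.*
2. *Every structure of finite height satisfies the addition formula.*
3. *An expansion of an ordered abelian group, or of $(\mathbb R,<)$, satisfies the addition formula if and only if it defines neither* (O1) *nor* (O2). *In these structures* (I) *implies the addition formula.*

The last sentence of B(3) overlaps with the results on groups and fields cited above.

Fix a coordinate projection $\pi:M^n\to M^d$. After permuting coordinates, write points as $(x,y)$ with $\pi(x,y)=x$. A box $U\times V$ is a *chart* of $C\subseteq M^n$ if $C\cap(U\times V)$ is the graph of a continuous map $U\to V$.

Following [3], a definable set $C$ is a *special submanifold* if, for some $\pi$, the following holds. For every $c\in\pi(C)$ there are a box $U\ni c$ and pairwise disjoint boxes $V_y\ni y$, for $y\in C_c$, such that the boxes $U\times V_y$ are charts of $C$ and cover $C\cap\pi^{-1}(U)$. The family $(V_y)$ need not be definable. Special submanifolds are quasi-special in the sense of [1].

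**Theorem C.** *Suppose that $\mathcal M$ has height at most $N$.*

1. *The discontinuity set of a definable map is nowhere dense in its domain. For definable $X$, the frontier $\overline X\setminus X$ is nowhere dense in $\overline X$.*
2. *A decreasing chain of nonempty definable subsets of $M^n$, each nowhere dense in the preceding one, has at most $(N+1)^n$ terms.*
3. *Let $X_1,\dots,X_m\subseteq M^n$ and $f:M^n\to M^k$ be definable. There is a finite partition of $M^n$ into special submanifolds such that each $X_i$, and the closure of each piece, is a union of pieces, and the restriction of $f$ to each piece is continuous. The number of pieces is bounded in terms of $m$, $n$ and $N$.*

Already for $N=1$, part (3) strengthens [1, Theorem 4.5] and removes the group from [3, Theorem 4.19].

Parts (1) and (2) replace the strict inequalities of [1, Theorem 3.8(6),(7)]. Some replacement is necessary. If $\dim(\overline X\setminus X)<\dim X$ always holds, then all definable subsets of $M$ with empty interior are closed, hence discrete, and $\mathcal M$ is locally o-minimal.

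**Theorem D.** *There is a d-minimal structure that defines a nested shift. It therefore has a nowhere continuous definable function on an interval and fails the addition formula. Moreover, it has no dimension function in the sense of van den Dries* [11].

Section 8 also shows that each obstruction can occur without the other two, and that every finite height occurs.

## 2. Preliminaries

Boxes are definably connected, and the image of a box under a continuous definable function to $M$ is convex [13].

A lower semicontinuous definable function $f:[c,d]\to M_\infty$ attains its infimum $m$. Indeed, let $e=\inf\{x\in[c,d]:\inf f([c,x])=m\}$. Then $f$ has infimum $m$ on every neighborhood of $e$, so $f(e)=m$.

Call $\mathcal M$ *noiseless* if it defines no (O1). Equivalently, every definable subset of $M$ with empty interior is nowhere dense. Condition (I) implies noiselessness. In a noiseless structure we use the following consequences without comment:

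- Boundaries of definable subsets of $M$ are nowhere dense.
- A definable set that is dense in an interval contains a dense open subset of it.
- If finitely many definable sets cover an interval, one of them contains a subinterval.

## 3. Nested shifts and continuity

Let $s$ be a nested shift on $J$. Call the intervals $(x,s(x))$ its *arcs*. If $a\in J$ and $a<z<s(a)$, then $a<s^{-1}(z)<z$. Letting $z$ decrease to $a$ gives two facts:

- Every subinterval of $J$ contains the closure of an arc.
- The map $s$ is discontinuous at $a$, since $s^{-1}(z)\to a$ while $s(s^{-1}(z))\to a\ne s(a)$.

**Lemma 3.1.** *If $\mathcal M$ defines one of* (O1), (O2), (O3), *then the addition formula fails.*

*Proof.* The characteristic function of a set as in (O1) maps an interval onto two points, with fibers of dimension $0$. A map as in (O2) has a domain and fibers of dimension $0$ and an image of dimension $1$.

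Given a nested shift, the addition formula would give dimension $2$ to the set $\{(x,y):x\in J,\ x<y<s(x)\}$. This set would then contain a box $U\times V$. Choose $x$ with $x,s(x)\in U$. Then $V\subseteq(x,s(x))\cap(s(x),s^2(x))=\emptyset$, a contradiction. ∎

The delicate case in the monotonicity theorems of [12, Chapter 3] and [2] is a function with a strict local minimum at every point. In our generality such functions can exist, and the key step is to extract a nested shift from one. The use of nearest points of smaller value is reminiscent of Hieronymi's best approximations [15].

**Proposition 3.2.** *Let $\mathcal M$ be noiseless, $I$ an interval, and $f:I\to M_\infty$ definable. If every point of $I$ is a strict local minimum of $f$, or every point is a strict local maximum, then $\mathcal M$ defines a nested shift.*

*Proof.* We use only the linear order on the values of $f$, so it suffices to treat minima. The sets $\{f\le t\}$ are closed in $I$. Hence
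$$l(y)=\max\{x\in I:x<y,\ f(x)\le f(y)\},\qquad r(y)=\min\{x\in I:x>y,\ f(x)\le f(y)\}$$
exist whenever the respective sets are nonempty. We record two properties.

(a) If $l(y)<z<y$, then $f(z)>f(y)\ge f(l(y))$. Consequently $l(z)$ and $r(z)$ exist, with $l(y)\le l(z)$ and $r(z)\le y$.

(b) Every subinterval of $I$ contains $[l(y),y]$ for some $y$. To see this, take $x$ in the subinterval and $y>x$ close to $x$. Then $f(x)<f(y)$, so $x\le l(y)$.

Thus $l$ and $r$ are both defined on some interval. On a subinterval $J_0$, either $f\circ l\ge f\circ r$ everywhere or $f\circ l\le f\circ r$ everywhere. Reversing the order of the domain exchanges the two cases, and the inverse of a nested shift for the reversed order is a nested shift. So we may assume
$$f(l(y))\ge f(r(y))\qquad(y\in J_0).\tag{1}$$

*The fibers of $l|_{J_0}$ have at most two points.* Suppose that $y<y'<y''$ lie in $J_0$ and have the same image $x$. By (a), $r(y)\le y'$, so $r(y)\in(x,y'')$. By (a) again, $f(r(y))>f(x)=f(l(y))$. This contradicts (1).

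Each nonempty fiber of $l|_{J_0}$ therefore has a least point. The least point of the fiber containing $y$ lies in $(l(y),y]$. By (b), these least points are dense in $J_0$. They thus contain an interval $J_1$, and $l$ is injective on $J_1$. By (b) again, $l(J_1)$ is dense in $J_1$. Choose an interval $J_2\subseteq J_1\cap l(J_1)$.

*If $[l(y),y]\subseteq J_2$, then $l$ permutes $(l(y),y)$.* By (a) and injectivity, $l$ maps this interval into itself. Let $x\in(l(y),y)$, and write $x=l(z)$ with $z\in J_1$. Then $z>x$ and $z\ne y$. If $z>y$, then $l(z)<y<z$, and (a) gives $x\le l(y)$, which is false. So $z\in(l(y),y)$.

Finally, choose $b$ with $[l(b),b]\subseteq J_2$, and put $J=(l(b),b)$. Then $l$ permutes $J$, and it permutes $(l(y),y)$ for every $y\in J$. Hence $(l|_J)^{-1}$ is a nested shift. ∎

**Lemma 3.3.** *Suppose that $\mathcal M$ defines neither* (O1) *nor* (O3). *Then every definable upper or lower semicontinuous function from an interval to $M_\infty$ is constant or strictly monotone on a subinterval.*

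*Proof.* By symmetry, let $f$ be lower semicontinuous. If the conclusion fails, then $f$ is not weakly monotone on any subinterval. Every subinterval then contains points $c<x_1<x_2<d$ with $f(c)>f(x_1)$ and $f(x_2)<f(d)$.

The points at which $f|_{[c,d]}$ attains its minimum form a nonempty closed definable set contained in $(c,d)$. Its least point is a strict local minimum from the left, and its greatest point is a strict local minimum from the right.

So the two definable sets of one-sided strict local minima are both dense. Their intersection contains an interval, contradicting Proposition 3.2. ∎

**Proposition 3.4.** *Suppose that $\mathcal M$ defines neither* (O1) *nor* (O3). *Suppose also that it defines no* (O2), *or that it satisfies* (I). *Then:*

**(C)** *Every definable function from an interval to $M_\infty$ is continuous on a subinterval.*

*Proof.* First let $g$ be definable and strictly monotone on an interval $I$. Its values lie in $M$. Suppose that $g(I)$ is nowhere dense. Then $g^{-1}$ is a map as in (O2). Also, the left limits $g(x^-)$, for $x\in I$, form a subset of $\overline{g(I)}$ without isolated points, because $x\mapsto g(x^-)$ is strictly monotone and left continuous. So (I) fails as well, contrary to our hypothesis.

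Hence $g(I)$ contains an interval. On its preimage, $g$ is a monotone bijection between intervals after shrinking, and so it is continuous there. Together with Lemma 3.3, this proves (C) for semicontinuous functions.

For an arbitrary definable $f:I\to M_\infty$, put
$$u(x)=\inf_{U\ni x}\sup f(U),\qquad v(x)=\sup_{U\ni x}\inf f(U),$$
where $U$ ranges over subintervals of $I$. These functions are semicontinuous, so both are continuous on some subinterval $J$.

If $v(x)<u(x)$ for some $x\in J$, then there are $t\in M$ and an interval on which $v<t<u$. Both $\{f<t\}$ and $\{f>t\}$ are dense in that interval, contradicting noiselessness. Thus $v=f=u$ on $J$. ∎

We use (C) through the following immediate consequence.

**(P)** If $f<g$ are definable functions from an interval to $M_\infty$, then there is $t\in M$ such that $f<t<g$ on a subinterval.

## 4. Families of nowhere dense sets

**Lemma 4.1.** *If* (C) *and* (I) *hold, then $\mathcal M$ defines no* (O2).

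*Proof.* Let $g:D\to M$ be definable, with $D\subseteq M$ nowhere dense. Call a definable set $S$ *negligible* if $g(D\cap S)$ is nowhere dense. Points are negligible, and so are finite unions of negligible sets.

*If $a<z\le+\infty$ and $[a,t]$ is negligible for all $t\in(a,z)$, then $[a,z)$ is negligible.* Otherwise $g(D\cap[a,z))$ contains an interval. On it, put $h(y)=\inf(g^{-1}(y)\cap[a,z))$, so that $a\le h<z$. By (P), $h<t<z$ on a subinterval, for some $t$. Then $[a,t]$ is not negligible, a contradiction. The mirror statement holds by symmetry.

Let $O$ be the open set of points that have a negligible neighborhood. Every $[a,b]\subseteq O$ is negligible. Indeed, $\sup\{t\in[a,b]:[a,t]\text{ is negligible}\}$ has a negligible neighborhood, so this supremum equals $b$ and is attained.

The set $M\setminus O$ is contained in $\overline D$. If it is nonempty, then by (I) it has an isolated point $z$. The two preceding paragraphs then show that $z\in O$, a contradiction. Hence $O=M$, and the same two paragraphs show that $M$ is negligible. ∎

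**Lemma 4.2.** *Suppose that* (C) *holds and that $\mathcal M$ defines neither* (O1) *nor* (O2). *Then:*

**(T)** *If $D\subseteq M$ is definable and nowhere dense, and $(F_a)_{a\in D}$ is a definable family of nowhere dense subsets of $M$, then $\bigcup_aF_a$ is nowhere dense.*

**(K)** *If $X\subseteq M^2$ is definable and $X_x$ has nonempty interior for every $x$ in some interval $I$, then $X$ has nonempty interior.*

*Proof of* (T). We may assume that each $F_a$ is closed. Suppose that the union is dense in an interval. Let $E$ be the set of $y$ such that
$$y=\min(F_a\cap[c,+\infty))\quad\text{for some }a\in D\text{ and some }c<y.\tag{2}$$
Any interval that meets $F_a$ contains a point $c\notin F_a$ and a larger point of $F_a$, so it meets $E$. Therefore $E$ contains an interval.

For $y\in E$, let $p(y)<y$ be the infimum of all $c$ that occur in (2). By (P), there are $t\in M$ and an interval $J$ such that $p(y)<t<y$ for all $y\in J$. Then the image of the partial map $a\mapsto\min(F_a\cap[t,+\infty))$ on $D$ contains $J$. Restricting this map gives (O2), a contradiction.

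*Proof of* (K). Replace $X$ by $\{(x,y):x\in I,\ y\in\operatorname{int}X_x\}$, and suppose that $X$ has empty interior. A *component* of $X_x$ is a maximal convex subset. It has the form $(v,w)$ with $v,w\in M_\infty$.

First, every horizontal fiber $X^t=\{x:(x,t)\in X\}$ is nowhere dense. Otherwise it contains an interval. On that interval, let $w(x)$ be the upper end of the component of $X_x$ that contains $t$. Applying (P) to $t<w(x)$ produces a box in $X$.

Second, the set $D$ of all $v\in M$ that are lower ends of components is nowhere dense. Otherwise it contains an interval. On that interval put
$$q(v)=\sup\{w:(v,w)\text{ is a component of some }X_x\}.$$
By (P), there is $t$ with $v<t<q(v)$ for all $v$ in an interval $J$. Send each $x\in X^t$ to the lower end of the component of $X_x$ that contains $t$. The image of this map contains $J$, which gives (O2).

Third, for $v\in D\cup\{-\infty\}$, let $H_v$ be the set of $x$ such that $X_x$ has a component $(v,w(x))$. This set is nowhere dense. Otherwise (P), applied to $v<w(x)$, gives some $X^t$ with nonempty interior.

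Now $I=H_{-\infty}\cup\bigcup_{v\in D}H_v$, contradicting (T). ∎

## 5. Proof of Theorem A

Lemma 3.1 gives (1)⇒(2), and Proposition 3.4 gives (2)⇒(3). Both (O1) and (O3) yield nowhere continuous functions on an interval, so (3)⇒(2).

Assume (2). Then (T) and (K) hold. We pass from these to dimension by the standard pregeometry method; compare [6, Section 9].

Work in a sufficiently saturated elementary extension $\mathbb M$, with small parameter sets $A$. Definable completeness, noiselessness, (T) and (K) are first-order schemes, so they hold in $\mathbb M$. Dimension is definable in families, so our conclusions transfer back to $\mathcal M$.

Let $\operatorname{ncl}(A)$ be the union of all nowhere dense $A$-definable subsets of $\mathbb M$. This operator contains $A$, is monotone, and has finite character.

It is transitive. If $b\in\operatorname{ncl}(A)$ and $a\in\operatorname{ncl}(Ab)$, then $a\in F_b$ for an $A$-definable family as in (T). Hence $a\in\operatorname{ncl}(A)$.

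It satisfies exchange. Suppose that $a\notin\operatorname{ncl}(A)$ and $b\notin\operatorname{ncl}(Aa)$, but $a\in\operatorname{ncl}(Ab)$. Then $(a,b)$ lies in an $A$-definable set $X$ all of whose horizontal fibers are nowhere dense. The fiber $X_a$ contains $b$, so it has interior. The set $\{x:X_x\text{ has interior}\}$ contains $a$, so it has interior too. By (K), $X$ has interior, a contradiction.

Thus $\operatorname{ncl}$ is a pregeometry. Write $\operatorname{rk}$ for its rank, and call $a\in\mathbb M^n$ *generic over $A$* if $\operatorname{rk}(a/A)=n$. By saturation, every interval contains a point outside $\operatorname{ncl}(A)$. Hence every box contains a generic tuple.

**Lemma 5.1.**

(a) *Let $a$ be a tuple and $W$ a neighborhood of a point $b\in\mathbb M^k$. There is a box $V$ with $b\in V\subseteq W$ whose tuple $e$ of endpoints satisfies $\operatorname{rk}(a/Ae)=\operatorname{rk}(a/A)$.*

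(b) *If $a$ is generic over $A$, then $a$ is an interior point of every $A$-definable set containing it, and every $A$-definable map defined at $a$ is continuous at $a$.*

(c) *If $X\neq\emptyset$ is $A$-definable, then $\dim X=\max_{a\in X}\operatorname{rk}(a/A)$.*

*Proof.* (a) Choose $e$ generic over $Aa$ and use additivity of rank.

(b) We prove the first assertion by induction on the length of $a=(a',a_n)\in X$. The boundary of $X_{a'}$ is nowhere dense, so $a_n$ is interior to $X_{a'}$. By (a), there is an interval $V$ with $a_n\in V\subseteq X_{a'}$ and endpoints $e$ such that $a'$ is generic over $Ae$. By induction, $a'$ is interior to $\{x:V\subseteq X_x\}$. So $a$ is interior to $X$.

For the second assertion, (a) gives arbitrarily small boxes $V\ni f(a)$ over whose endpoints $a$ stays generic. Then $a$ is interior to $f^{-1}(V)$.

(c) By (b) and the density of generic tuples, a coordinate projection of $X$ has interior exactly when it contains a generic tuple. ∎

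The formulas for unions and images follow from (c). For closures, let $a\in\overline X$ and let $\pi(a)$ be generic. Then $\pi(a)\in\overline{\pi(X)}$, and (b), applied to the complement of $\pi(X)$, gives $\pi(a)\in\pi(X)$. Thus $\dim\overline X=\dim X$.

By (b), the set of continuity points of a definable map on an open set contains a neighborhood of every generic point of the domain. It therefore contains a dense open set.

Finally, let $\varphi:X\to Y$ be an $A$-definable surjection with fibers of dimension $k$. For $a\in X$,
$$\operatorname{rk}(a/A)=\operatorname{rk}(\varphi(a)/A)+\operatorname{rk}(a/A\varphi(a))\le\dim Y+k.$$
Equality holds if we choose $b\in Y$ of maximal rank over $A$, and then $a\in\varphi^{-1}(b)$ of maximal rank over $Ab$. This proves Theorem A. ∎

## 6. Proof of Theorem B

Part (1) follows from Proposition 3.4, Lemma 4.1 and Theorem A. For the other parts we must exclude nested shifts.

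**Lemma 6.1.** *Suppose that $\mathcal M$ has finite height. Let $(F_x)_{x\in M}$ be a definable family of nowhere dense subsets of $M$. Then $\{x:x\text{ is an accumulation point of }F_x\}$ is nowhere dense.*

*Proof.* Otherwise, up to symmetry, $F_x$ accumulates at $x$ from the right for every $x$ in an interval $J$. We construct definable sets $E_k\subseteq J$ with empty interior such that $E_k\subseteq E_{k+1}'$.

Let $E_0$ be a singleton. For an isolated point $x$ of $E_k$, put
$$n(x)=\inf\{y\in E_k\cup\{\sup J\}:y>x\}>x.$$
The intervals $(x,n(x))$ are pairwise disjoint and miss $E_k$. Define
$$E_{k+1}=E_k\cup\bigcup_{x\text{ isolated in }E_k}\big(F_x\cap(x,n(x))\big).$$
An interval contained in $E_{k+1}$ would meet some $(x,n(x))$, and the intersection would be an interval in $F_x$. So $E_{k+1}$ has empty interior. No point of $E_k$ is isolated in $E_{k+1}$.

It follows that $E_0\subseteq E_k^{(k)}$ for all $k$, contradicting finite height. ∎

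**Proposition 6.2.** *Suppose that $\mathcal M$ defines a nested shift $s$ on $J$. Then:*

(a) *$\mathcal M$ does not have finite height;*

(b) *if $\mathcal M$ expands an ordered abelian group, it defines* (O1);

(c) *$(M,<)$ is not the real line.*

*Proof.* (a) Suppose that the height is finite. Fix an arc $K=(a,s(a))$. For $y\in K$, let
$$p(y)=\sup\{x\in J:x<y<s(x)\}.$$
Put $u=p(y)\in[a,y]$. Every $x\in(s^{-1}(u),u)$ satisfies $s(x)<u\le y$. Hence the supremum is attained, and $p(y)<y$.

Let $F_x=\{y\in K:p(y)=x\}$. If $y\in F_x$ and $y<z<s(y)$, then $p(z)\ge y>x$. So $F_x$ has empty interior and is nowhere dense.

The points $y$ and $s^{-1}(y)$ lie in the same arcs, so $F_x$ is closed under $s^{-1}$. If $F_x\ne\emptyset$, its infimum $m\ge x$ is therefore not attained. Taking $y\in F_x\cap(m,s(m))$ gives $x=p(y)\ge m$. So $F_x$ accumulates at $x$ whenever $x\in p(K)$.

The map $p$ sends each arc in $K$ into the closure of that arc. Hence $p(K)$ is dense in $K$, contradicting Lemma 6.1.

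(b) Put $\lambda(x)=s(x)-x>0$. Let $K$ be an arc, take $\varepsilon\in\lambda(K)$, and let $E=\{x\in K:\lambda(x)\ge\varepsilon\}$. This set is nonempty and bounded.

If $\lambda\circ s\ge\lambda$ on $K$, then $s$ maps $E$ into $E$ and raises each of its points by at least $\varepsilon$. This contradicts the existence of $\sup E$. If $\lambda\circ s\le\lambda$ on $K$, the same argument applies to $s^{-1}$ and $\inf E$. So $\{x:\lambda(s(x))>\lambda(x)\}$ is dense and codense in $J$.

(c) On the real line, choose rationals $q_x\in(s^{-1}(x),x)$ and $q'_x\in(x,s(x))$ for each $x\in J$. Some $x<y$ receive the same pair. Then $y\in(x,s(x))$, and so $x<s^{-1}(y)<q_y=q_x<x$, which is absurd. ∎

Parts (2) and (3) of Theorem B now follow from part (1) and Theorem A. ∎

## 7. Proof of Theorem C

Assume that $\mathcal M$ has height at most $N$. Then so does $\mathbb M$, and Section 5 applies. We check first-order assertions in $\mathbb M$ when convenient.

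Call a point of $Z$ *$\pi$-normal* if it lies in a chart of $Z$ with respect to $\pi$. By continuity, it then lies in arbitrarily small charts. Normality is therefore a local and relatively open condition.

**Lemma 7.1.**

(a) *A nonempty discrete definable set has dimension $0$. A definable set of dimension $0$ has an isolated point.*

(b) *In $\mathbb M$, let $Y$ be $A$-definable, $c$ generic over $A$, and $y$ isolated in $Y_c$. Then $(c,y)$ lies in a chart of $Y$.*

(c) *The points of a definable set $Z$ that are $\pi$-normal for some $\pi$ are dense in $Z$.*

*Proof.* (a) Let $a$ belong to a discrete $A$-definable set. Isolate $a$ by a box as in Lemma 5.1(a). Then $\operatorname{rk}(a/A)=\operatorname{rk}(a/Ae)=0$. For the second assertion, take an isolated point of the projection to the first coordinate and apply induction to the fiber over it.

(b) Isolate $y$ in $Y_c$ by a box $V$ over whose endpoints $c$ stays generic. Consider the partial map that sends $x$ to the unique point of $Y_x\cap V$, when there is exactly one. By Lemma 5.1(b), it is defined and continuous on a box around $c$.

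(c) By locality, it suffices to find one normal point in each nonempty $A$-definable set $Z$. Choose $a\in Z$ of maximal rank $d$, and $\pi$ such that $c=\pi(a)\in\mathbb M^d$ is generic. Then $\dim Z_c=0$. Apply (a) and (b). ∎

**Proof of C(1).** In a chart, the domain of the map is definably homeomorphic to a box. So the first assertion follows from Lemma 7.1(c) and Theorem A. For the second, apply the first to the characteristic function of $X$ on $\overline X$. ∎

In particular, the relative interiors of the parts of a finite definable partition of $Z$ have dense union in $Z$.

**Proof of C(2).** For $a\in\mathbb M$, put $\operatorname{dp}(a/A)=0$ if $a\notin\operatorname{ncl}(A)$. Otherwise let $\operatorname{dp}(a/A)$ be the largest $k\ge1$ such that $a\in F^{(k-1)}$ for some nowhere dense $A$-definable set $F$. For $a\in\mathbb M^n$ put
$$v(a/A)=\big(\operatorname{dp}(a_i/Aa_1\dots a_{i-1})\big)_{i\le n}\in\{0,\dots,N\}^n,$$
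and order these vectors lexicographically.

*Claim. If $X\subseteq\mathbb M^n$ is $A$-definable and $b\in\overline X\setminus X$, then $v(a/A)<v(b/A)$ for some $a\in X$.*

We use induction on $n$, the case $n=0$ being vacuous. Write $b=(b_1,b')$, and let $P$ be the projection of $X$ to the first coordinate.

Suppose first that $b_1$ is not an accumulation point of $P$, or that $b_1$ is generic over $A$. We show that $b'\in\overline{X_{b_1}}$. In the former case this is clear. In the latter case, suppose it fails. Choose a box $V\ni b'$ that misses $X_{b_1}$ and over whose endpoints $b_1$ stays generic. Then $V$ misses $X_x$ for all $x$ near $b_1$, contradicting $b\in\overline X$. In both cases we can now apply the induction hypothesis to $X_{b_1}$ over $Ab_1$.

In the remaining case, $b_1$ is an accumulation point of $P$ and $k=\operatorname{dp}(b_1/A)\ge1$. Suppose that $\operatorname{dp}(a_1/A)\ge k$ for all $a_1\in P$. By compactness, $P\subseteq F^{(k-1)}$ for a single nowhere dense $A$-definable set $F$, which we may take closed. Then $b_1\in F^{(k)}$, contradicting the choice of $k$. So $\operatorname{dp}(a_1/A)<k$ for some $a_1\in P$, and any point of $X$ over $a_1$ proves the claim.

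Now let $Z_0\supseteq Z_1\supseteq\cdots$ be a chain as in C(2), defined over $A$. Apply the claim to $X=Z_i\setminus Z_{i+1}$ and any $b\in Z_{i+1}$. It shows that $\min_{a\in Z_i}v(a/A)$ increases strictly with $i$. There are only $(N+1)^n$ possible values. ∎

For C(3), say that $Y\subseteq M^d\times M^e$ is *trivial over* a box $U\subseteq M^d$ if every point of $Y$ over $U$ lies in a chart of the form $U\times V$. This is a first-order property, and it passes to smaller boxes.

**Lemma 7.2.** *If $Y\subseteq M^d\times M^e$ is definable and all fibers $Y_x$ are discrete, then the boxes over which $Y$ is trivial have dense union in $M^d$.*

*Proof.* Work in $\mathbb M$. Let $Y$ be $A$-definable and $c$ generic over $A$. Call a box $U\ni c$ *good for* $y\in Y_c$ if $(c,y)$ lies in a chart $U\times V$. By Lemma 7.1(b), every $y\in Y_c$ has a good box. Smaller boxes around $c$ remain good.

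We construct a box that is good for all $y$ by choosing its $2d$ endpoints one at a time. Let $A'$ consist of $A$ and the endpoints chosen so far. We maintain two conditions: $c$ is generic over $A'$, and every $y\in Y_c$ has a good box with the chosen endpoints.

Suppose that the next endpoint is the upper end of the $i$-th side; lower ends are symmetric. Let $\varphi(y)>c_i$ be the supremum of its values among good boxes for $y$ with the chosen endpoints. The finite values of $\varphi$ form an $A'c$-definable set. This set is nowhere dense, by Lemma 7.1(a) and Theorem A.

The point $c_i$ is generic over $A'$ and the other coordinates of $c$. So, by Lemma 6.1, this set does not accumulate at $c_i$. Choose the new endpoint strictly between $c_i$ and $\inf\varphi(Y_c)$, and outside $\operatorname{ncl}(A'c)$. Both conditions are preserved.

Let $U$ be the resulting box. Consider the set of $x\in U$ such that every point of $Y$ over $x$ lies in a chart $U\times V$. It is $A'$-definable and contains $c$, so it contains a box around $c$. Then $Y$ is trivial over that box. Since generic points are dense, the lemma follows. ∎

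Suppose that $Y$ is trivial over $U$. Call the maps $U\to V$ given by its charts the *sheets* of $Y$. A continuous definable section of $Y$ over $U$ that agrees with a sheet at one point agrees with it everywhere, because the set of agreement is open and closed in $U$. So, for any $c\in U$, the sheets are indexed by $Y_c$, and their graphs partition the part of $Y$ over $U$.

**Lemma 7.3.** *Let $Y\subseteq M^d\times M$ be definable and trivial over $U\ni c$. Then the sheets $\sigma_t$, for $t\in Y_c$, have charts $U\times V_t$ with the intervals $V_t$ pairwise disjoint.*

*Proof.* Start with any charts $U\times V_t$. The set $\sigma_t(U)$ is convex, contains $t$, and misses $V_{t'}$ for every $t'\ne t$.

Suppose that $t<t'$ and that $V_t$ meets $V_{t'}$. Then $V_t\cup V_{t'}$ is convex, so $t$ and $t'$ are consecutive in $Y_c$. Choose $w\in V_t\cap V_{t'}$. We have $\sigma_t(U)<w<\sigma_{t'}(U)$. Cut $V_t$ above at $w$ and $V_{t'}$ below at $w$.

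Do this for all such pairs. Each interval is cut at most twice, and the resulting intervals are as required. ∎

**Lemma 7.4.** *Let $Z,X_1,\dots,X_k\subseteq M^n$ be definable. There are at most $2^{n+k}N^n$ pairwise disjoint special submanifolds, open in $Z$ and with dense union in $Z$, such that each is contained in or disjoint from each $X_i$.*

*Proof.* Order the $2^n$ coordinate projections. Give each normal point $z\in Z$ a label with three entries:

- the first $\pi$ for which $z$ is $\pi$-normal;
- the set $\{i:z\in X_i\}$;
- for each coordinate $j$ omitted by $\pi$, the number $r<N$ with $z_j\in S^{(r)}\setminus S^{(r+1)}$, where $S$ is the set of $j$-th coordinates of the $\pi$-normal points of $Z$ over $\pi(z)$.

The number $r$ exists because those points form a discrete set, so that $\dim S=0$. There are at most $2^{n+k}N^n$ labels. The interiors in $Z$ of the label classes have dense union in $Z$. It therefore suffices to find a dense, relatively open special submanifold in each nonempty such interior $O$.

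Let $\pi$ be the projection in the label of $O$. For each omitted coordinate $j$, put $Y_j=\{(\pi(z),z_j):z\in O\}$. The set $O$ has discrete fibers. So does each $Y_j$, by the third entry of the label.

Let $G$ be the union of the boxes over which $O$ and all the $Y_j$ are trivial. By Lemma 7.2, $G$ is dense and open. Since $\pi|_O$ is an open map, $C=O\cap\pi^{-1}(G)$ is dense and open in $O$.

Let $c\in\pi(C)$, and let $U\ni c$ be one of these boxes. For each $j$, Lemma 7.3 gives pairwise disjoint intervals $V_{j,t}$, for $t\in(Y_j)_c$. For $y\in C_c$ put $V_y=\prod_jV_{j,y_j}$. These boxes are pairwise disjoint, and $C\cap(U\times V_y)$ has at most one point over each point of $U$.

The $j$-th coordinate of the sheet of $O$ through $(c,y)$ is a continuous section of $Y_j$. It is therefore the sheet of $Y_j$ through $(c,y_j)$. Hence the sheet of $O$ through $(c,y)$ has its graph in $U\times V_y$. So the boxes $U\times V_y$ are charts that cover $C\cap\pi^{-1}(U)$, and $C$ is special. ∎

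**Proof of C(3).** Start with $Z_0=M^n$. Given a nonempty closed definable set $Z_i$, apply Lemma 7.4 to $Z_i$ and the following sets:

- $X_1,\dots,X_m$;
- the closures of all earlier pieces;
- the set of continuity points of $f|_{Z_i}$.

Let $Z_{i+1}$ be $Z_i$ minus the new pieces. It is closed and nowhere dense in $Z_i$. By C(2), the process exhausts $M^n$ in at most $(N+1)^n$ stages. Together with Lemma 7.4, this bounds the number of pieces in terms of $m$, $n$ and $N$.

Let $C$ be a piece from stage $i$. By C(1), it contains a continuity point of $f|_{Z_i}$, so it consists of such points. Its closure lies in $Z_i$. The closure misses the other pieces from stage $i$, because they are open in $Z_i$ and disjoint from $C$. Every later piece is contained in or disjoint from $\overline C$. So $\overline C$ is a union of pieces. ∎

## 8. Proof of Theorem D, and examples

Let $W$ be the set of nonempty finite words over $\mathbb Z$. Write $u\prec v$ if $u$ is a proper prefix of $v$. Order $W$ lexicographically, with each word preceding its extensions. This order is dense and has no endpoints. Let $s$ add $1$ to the last letter, and put $\mathcal W=(W,<,s)$.

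The *cone* $C(u)=\{v:u\prec v\}$ is the interval $(u,s(u))$, and $s$ is a nested shift on it. We also put $C(\emptyset)=W$. The structure $\mathcal W$ is interdefinable with $(W,<,\prec)$, and we use this relational language below.

For a parameter tuple $\bar a$, let $T$ be the finite set consisting of the empty word, the entries of $\bar a$, and their prefixes. For $x\in W$, let $e(x)$ be the length of $x$ minus the length of its longest prefix in $T$.

**Lemma 8.1.** *Let $\varphi(x,\bar z)$ have quantifier rank $q$, and put $K=2^q+1$. For every $\bar a$, the set $\varphi(W,\bar a)$ is a union of words $x$ with $e(x)\le K$ and of cones $C(u)$ with $e(u)=K$.*

*Proof.* Write $\equiv_q$ for agreement on formulas of quantifier rank at most $q$. We first show that $(W,w)\equiv_q(W,w')$ whenever $w$ and $w'$ have lengths $k,l\ge K$. Translating the $i$-th letter of all words by a fixed integer is an automorphism. So we may assume $w=0^k$ and $w'=0^l$.

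Let $B$ consist of the word $0$ and all words that start with a nonzero letter. Every word is uniquely $0^iv$, where either $0\le i<k$ and $v\in B$, or $i=k$ and $v\in W$. The word $0^k$ has $i=k-1$ and $v=0$.

For two words with the same index $i$, the relations $<$ and $\prec$ are those between their tails $v$. For $i<i'$, the relations between $0^iv$ and $0^{i'}v'$ depend only on $v$. If $v=0$, the first word is a proper prefix of the second. Otherwise neither is a prefix of the other, and their order is given by the sign of the first letter of $v$.

Duplicator wins the $q$-round Ehrenfeucht–Fraïssé game on any two finite linear orders with at least $2^q$ elements. So she wins on $\{0,\dots,k\}$ and $\{0,\dots,l\}$ with the last two elements matched. By following this strategy on indices and copying tails, she wins on $(W,0^k)$ and $(W,0^l)$.

Now let $e(p)=1$. The cone $C(p)$ is isomorphic to $W$ and contains no parameter. Each word outside $C(p)$ has the same relations to all words inside it. Playing the above strategy inside $C(p)$ and the identity outside gives $(W,\bar a,pw)\equiv_q(W,\bar a,pw')$ whenever $w$ and $w'$ have length at least $K$.

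So $\varphi(x,\bar a)$ has constant truth value on each cone $C(u)$ with $e(u)=K$. These cones cover $\{x:e(x)>K\}$. ∎

**$\mathcal W$ is definably complete.** Replacing each cone $C(u)$ in Lemma 8.1 by the point $s(u)$ does not change the set of upper bounds. So it suffices to show that every nonempty set $Y$ of words of length at most $L$ has a supremum in $W\cup\{+\infty\}$.

We use induction on $L$. If the first letters are unbounded above, the supremum is $+\infty$. Otherwise let $n$ be the largest first letter. If $Y$ misses $C(n)$, its maximum is the word $n$. If $Y$ meets $C(n)$, apply the induction hypothesis in $C(n)\cong W$, where the word $n+1$ plays the role of $+\infty$. Infima of definable sets are obtained as suprema of their sets of lower bounds.

**$\mathcal W$ is d-minimal.** If $\varphi(W,\bar a)$ has empty interior, then it lies in $\{x:e(x)\le K\}$. Let $E$ be the finite set $(T\cap W)\cup s(T\cap W)$.

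If $x\notin E$ and $e(x)=j$, then $e(s^{-1}(x))=j$ too. Every other point of the interval $(s^{-1}(x),s(x))$ properly extends $s^{-1}(x)$ or $x$, and so has $e>j$. Thus $\{x:e(x)=j\}\setminus E$ is discrete for $1\le j\le K$. Hence $\varphi(W,\bar a)$ is a union of $K+1$ discrete sets, where $K$ depends only on $\varphi$.

**$\mathcal W$ has no dimension function.** A dimension function [11] assigns a natural number $\Delta(X)$ to each nonempty definable set, and $-\infty$ to the empty set, subject to these axioms:

- Points of $W$ have value $0$, and $\Delta(W)=1$.
- $\Delta(X\cup Y)=\max(\Delta(X),\Delta(Y))$, and $\Delta$ is invariant under permutations of coordinates.
- For definable $X\subseteq W^{n+1}$ and $i\in\{0,1\}$, the set $X(i)=\{x:\Delta(X_x)=i\}$ is definable, and the part of $X$ over $X(i)$ has value $\Delta(X(i))+i$.

Suppose that such a $\Delta$ exists. We use an observation of Fujita [5, Lemma 3.2]: if $Y\subseteq W$ is definable and $\Delta(Y\cap(-\infty,a])=0$ for all $a\in Y$, then $\Delta(Y)\le0$. Indeed, otherwise $\Delta(Y^2)=2$, although $Y^2$ is covered by $\{(a,x)\in Y^2:x\le a\}$ and its reflection, both of value $1$. The same holds for final segments.

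Let $H=\{u\in W:\Delta(C(u))=1\}$, which is definable. Suppose that $\Delta(C(u))=1$, where $u$ may be empty. We claim that $un\in H$ for some letter $n$. Every closed interval in $C(u)$ is covered by finitely many sets $\{un\}\cup C(un)$. So if the claim failed, all these closed intervals would have value $0$. Two applications of the observation would then give $\Delta(C(u))=0$.

It follows that $H$ contains arbitrarily long words. By Lemma 8.1, it contains a cone. For $v$ in that cone we have $v\in H$ and $C(v)\subseteq H$, so $\Delta(H)=1$. Hence $\{(x,y):x\in H,\ x\prec y\}$ has value $2$. But its fibers over the second coordinate are finite, so its value is at most $1$. This contradiction proves Theorem D. ∎

### The obstructions are independent

*Only* (O1). The structure $(\mathbb R,<,\mathbb Q)$ defines (O1). By quantifier elimination its nowhere dense definable subsets of $\mathbb R$ are finite, so it defines no (O2). It defines no (O3) by Proposition 6.2(c).

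*Only* (O2). Order $\mathbb R\times[0,1]$ lexicographically and add all semialgebraic relations. The order is dense and Dedekind complete. The map $(t,\tfrac12)\mapsto(0,t)$, for $0<t<1$, sends a discrete set onto an interval. Every interval contains a subinterval of some $\{r\}\times(0,1)$, on which the induced structure is o-minimal. This excludes (O1) and (O3).

*Only* (O3). The structure $\mathcal W$ is noiseless. Let $g$ be a definable function on a nowhere dense set $D\subseteq W$. By Lemma 8.1, some $L$ bounds the lengths of the words in $D$ and of the parameters of $g$. The automorphism that adds $1$ to the $(L+1)$-th letter fixes all these words, so it fixes $g(D)$ pointwise. Thus $g(D)$ consists of words of length at most $L$, and it contains no interval.

### Every finite height occurs

Let $D\subseteq\mathbb R$ be closed, with $D^{(N-1)}\ne\emptyset$ and $D^{(N)}=\emptyset$. Expand $(\mathbb R,<,D)$ by arbitrary relations on $D$. A set definable over a finite set $A$ is invariant under all order automorphisms that fix $D\cup A$ pointwise. If it has empty interior, it is therefore contained in $D\cup A$. So this structure has height exactly $N$. For $N\ge2$ it is not locally o-minimal.
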